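\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\newcommand{\tld}{\widetilde}
\newcommand{\DuBois}[1]{\underline{\Omega}^0_{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qis}{\simeq_{\mathrm{qis}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\an}{\mathrm{an}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Du Bois Singularities from the Centers of a Log Resolution}
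\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a reduced closed subscheme of a smooth scheme $Y$ in characteristic zero. We show that the centers of the blow-ups in one log resolution of $X$ in $Y$, intersected with the earlier exceptional divisors, form a hyperresolution of $X$. Computing with it gives a direct proof of Schwede's theorem that $X$ is Du Bois exactly when $\cO_X \qis R\pi_*\cO_E$, where $E$ is the reduced pre-image of $X$ under a log resolution $\pi$. The proof starts from the definition of the Du Bois complex and does not use its blow-up triangle.
\end{abstract}
\maketitle

\section{Introduction and Background}

This paper gives a direct proof of Schwede's characterization of Du Bois singularities. It rests on one observation: a log resolution obtained by blowing up smooth centers already contains a hyperresolution.

A scheme $X$ is Du Bois when $\cO_X$ agrees with a complex $\DuBois{X}$ computed from a hyperresolution of $X$. Such a diagram is usually built by resolving many schemes in turn. Schwede \cite{Sch} found that one embedded resolution suffices.

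\vskip 10pt
\noindent\textsc{Theorem \ref{Main}} (Schwede).
{\it Let $Y$ be a smooth separated scheme of finite type over a field of characteristic zero, $X\subset Y$ a reduced closed subscheme, $\pi:\tld Y\to Y$ any log resolution of $X$ in $Y$, and $E=\pi^{-1}(X)_{\red}$. Then $\DuBois{X}\qis R\pi_*\cO_E$, compatibly with the maps from $\cO_X$. In particular, $X$ is Du Bois if and only if $\cO_X\to R\pi_*\cO_E$ is a quasi-isomorphism.}
\vskip 10pt

The main result of \cite{Sch}, numbered 4.6 there, is the last assertion for $\pi$ an isomorphism outside $X$. The proofs we know (\cite{Sch}, \cite[\S 6]{KS}, \cite[\S 7.2]{HJ}) begin with Du Bois's triangle \cite[4.11]{DB}
\[
\DuBois{Y}\longrightarrow \DuBois{X}\oplus R\pi_*\DuBois{\tld Y}\longrightarrow R\pi_*\DuBois{E}\xrightarrow{\ +1\ }
\]
and cancel the two terms coming from $Y$ and $\tld Y$. The cancellation takes a few lines, and we do not claim to shorten it. But it is reversible: for smooth $Y$, the triangle says the same thing as the formula for $\DuBois{X}$. The work therefore lies in proving the triangle. One way is to develop hyperresolutions of diagrams of schemes, glue compatible ones into a new hyperresolution of $Y$, and apply to it Du Bois's theorem that the choice does not matter. Another is to compare Zariski cohomology with cohomology in the $h$-topology.

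We replace this by one explicit diagram. Take a log resolution that is a sequence of blow-ups along centers $C_1,\dots,C_n$ as in Hironaka's theorem. For $I=\{i_1<\dots<i_r<m\}$, intersect $C_m$ with the exceptional divisors numbered $i_1,\dots,i_r$, as they stand just before $C_m$ is blown up. Call the result $X_I$.

\vskip 10pt
\noindent\textsc{Theorem \ref{Centers}.}
{\it The schemes $X_I$ form a hyperresolution $\eps:X_\bullet\to X$, and $R\eps_*\cO_{X_\bullet}\qis R\pi_*\cO_E$.}
\vskip 10pt

Both assertions come from one commutative square, read horizontally for the first and vertically for the second. The tools used in the paper are Hironaka's theorem, Chow's lemma, the cohomology of projective space, and proper base change. About $\DuBois{X}$ we need only its definition, including the fact that it is well defined, which the statement of the theorem presupposes. We use neither its functoriality nor an existence theorem for hyperresolutions. The Du Bois complexes of $Y$, $\tld Y$ and $E$ do not occur in the proof.

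Several ideas have precedents. W{\l}odarczyk \cite[3.0.2]{W16} observed that the intersections of the centers with the exceptional divisors determine the dual complex of certain embedded resolutions. Comparing normal crossings divisors across a blow-up one stratum at a time is a device of Guill\'en--Navarro Aznar \cite{GN} and Bittner \cite{Bit}. The domination argument in Lemma \ref{Independence} goes back to Hironaka \cite{Hir}. Allowing $\pi$ to modify $Y$ outside $X$ is also not new; see \cite[4.9]{Sch} for certain resolutions and \cite{Bur} for projective ones over $\bC$. Our contribution is the hyperresolution $X_\bullet$, which we have not seen elsewhere, and the proof it gives. Schwede also proves a variant in which the ambient schemes have rational singularities \cite[4.3]{Sch}. That variant depends on a theorem of Kov\'acs \cite{Kov}, and we do not treat it.

Schemes are separated and of finite type over a field $k$ of characteristic zero. Smooth schemes may be empty or have components of different dimensions. Throughout, $Y$ is smooth and $X\subset Y$ is reduced, closed and nowhere dense; the last condition is forced by the existence of a log resolution. We write $[j]=\{1,\dots,j\}$.

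\section{Log Resolutions and Towers of Blow-Ups}

We abbreviate ``simple normal crossings'' to snc. A smooth closed subscheme $C$ \emph{has snc with} an snc divisor $D$ if, in suitable local coordinates, $C$ and the components of $D$ are coordinate subspaces.

\begin{definition}
By a \emph{log resolution} of $X$ in $Y$ we mean any proper birational morphism $\pi:\tld Y\to Y$ with $\tld Y$ smooth and $\pi^{-1}(X)_{\red}$ an snc divisor.
\end{definition}

For a blow-up along $C$, the \emph{exceptional divisor} is the pre-image of $C$, even where $C$ has codimension one. The \emph{strict transform} of $S$ is the closure of the pre-image of $S\setminus C$. Blowing up an entire component of a smooth scheme deletes that component. The following facts are standard.

\begin{lemma}\label{OneBlowUp}
Let $W$ be smooth and let $D=\sum D_i$ be an snc divisor on $W$ with each $D_i$ smooth. Let $\sigma:W'\to W$ be the blow-up along a smooth nowhere dense center $C$ having snc with $D$. Write $P$ for the exceptional divisor and $D_i'$ for the strict transform of $D_i$.
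\begin{itemize}
\item[(i)] The natural maps
\[
\cO_W\to R\sigma_*\cO_{W'},\qquad \cO_C\to R\sigma_*\cO_P,\qquad \cO_D\to R\sigma_*\cO_{\sigma^{-1}(D)_{\red}}
\]
are quasi-isomorphisms.
\item[(ii)] The divisor $P+\sum D_i'$ is snc. For each set $J$ of indices, $\bigcap_{i\in J}D_i'$ is the blow-up of $\bigcap_{i\in J}D_i$ along its intersection with $C$, and $P$ cuts out the exceptional divisor.
\end{itemize}
\end{lemma}

\begin{proof}
Local coordinates give an \'etale map to $\bA^d$. By flat base change we may assume that $W=\bA^d$, that $C=V(x_1,\dots,x_c)$, and that the $D_i$ are coordinate hyperplanes. Then $W'$ is the product of $\bA^{d-c}$ with the total space of $\cO_{\bP^{c-1}}(-1)$, and $P=C\times\bP^{c-1}$ is the zero section. Hence
\[
H^q(W',\cO_{W'}(aP))=\bigoplus_{m\ge -a}H^q(\bP^{c-1},\cO(m))\otimes k[x_{c+1},\dots,x_d],
\]
so $\cO_W\qis R\sigma_*\cO_{W'}(aP)$ for $0\le a<c$. The first two claims of (i) are now clear. If exactly $s$ of the $D_i$ contain $C$, then $\sigma^{-1}(D)_{\red}=\sigma^*D-aP$ with $a=\max(s-1,0)<c$. The projection formula gives $\cO_W(-D)\qis R\sigma_*\cO_{W'}(-\sigma^{-1}(D)_{\red})$, and the third claim follows from the first.

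For (ii), write $W'=\{x_bu_e=x_eu_b : b,e\le c\}\subset\bA^d\times\bP^{c-1}$. The strict transform of $V(x_b)$ is $V(u_b)$ if $b\le c$ and $V(x_b)$ if $b>c$. These divisors and $P$ are coordinate hyperplanes in each standard chart that they meet. Setting some of these variables equal to zero leaves the equations of the blow-up of the corresponding coordinate subspace. The result is empty exactly when that subspace lies in $C$.
\end{proof}

\begin{definition}
Let $D$ be an snc divisor on a smooth scheme $W$. A \emph{tower} over $(W,D)$ is a sequence of blow-ups $W_n\to\dots\to W_0=W$ along smooth nowhere dense centers $C_j\subset W_{j-1}$, where $C_j$ has snc with the sum of the strict transforms of $D$ and of the earlier exceptional divisors.
\end{definition}

\begin{theorem}[Hironaka \cite{Hir}]\label{Hironaka}
Let $\ba\subset\cO_W$ be an ideal with $V(\ba)$ nowhere dense. There is a tower over $(W,D)$, with centers lying over $V(\ba)$, such that $\ba\cO_{W_n}$ is invertible and its zero set is the union of the strict transforms of the $n$ exceptional divisors.
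\end{theorem}

In this form the theorem is the resolution of the marked ideal $(W,\ba,D,1)$; see \cite[2.1.3, 4.0.1]{W05}. It lets us work with whichever log resolution we prefer.

\begin{lemma}\label{Independence}
For a log resolution $\pi:V\to Y$ of $X$, put $E_V=\pi^{-1}(X)_{\red}$ and $A(V)=R\pi_*\cO_{E_V}$. Up to isomorphism in the derived category of $X$, the map $\cO_X\to A(V)$ does not depend on $V$.
\end{lemma}

\begin{proof}
Let $V$ and $V'$ be log resolutions. The closure of the graph of $V\dashrightarrow V'$ is proper and birational over $V$. By Chow's lemma \cite[I, 5.7.12]{RG}, it is dominated by the blow-up of an ideal on $V$ with nowhere dense zero set. Theorem \ref{Hironaka} therefore gives a tower $V''\to V$ over $(V,E_V)$ and a $Y$-morphism $V''\to V'$. Here $V''$ is again a log resolution, and $A(V)\to A(V'')$ is a quasi-isomorphism by Lemma \ref{OneBlowUp}(i).

Since any two log resolutions are dominated by a third, it is enough to treat the case where there is a $Y$-morphism $V'\to V$. Then the composite
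\[
h^iA(V)\longrightarrow h^iA(V')\longrightarrow h^iA(V'')
\]
is bijective, so the first arrow is injective and the second is surjective. The injectivity just proved holds for every morphism of log resolutions, including $V''\to V'$. So both arrows are bijective.
\end{proof}

\section{Hyperresolutions and Du Bois Singularities}

A \emph{cubical scheme} $\eps:Z_\bullet\to S$ consists of $S$-schemes $\eps_I:Z_I\to S$, for $\emptyset\ne I\subset[n]$, and compatible $S$-morphisms $Z_I\to Z_J$ for $J\subset I$. We use two kinds of \emph{coefficients} $\cF$ on $S$-schemes $T$:
\begin{itemize}
\item[(a)] $\cF_T=\cO_T$, in the Zariski topology;
\item[(b)] for $k=\bC$, the inverse image $\cF_T=\cA_T$ on $T^{\an}$ of a fixed abelian sheaf $\cA$ on $S^{\an}$.
\end{itemize}
We compute derived direct images with Godement resolutions, so that pullback is strictly functorial on complexes. Then $R\eps_*\cF_{Z_\bullet}$ is the total complex of
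\[
\bigoplus_{|I|=1}R\eps_{I*}\cF_{Z_I}\longrightarrow\bigoplus_{|I|=2}R\eps_{I*}\cF_{Z_I}\longrightarrow\cdots,
\]
where the first term is in degree zero and the arrows are alternating sums of pullbacks.

\begin{definition}[{\cite{DB}; see \cite[5.6, 5.10, \S 7.3]{PS}}]
A cubical scheme $\eps:X_\bullet\to X$ over $\bC$ is a \emph{hyperresolution} if each $X_I$ is smooth over $\bC$ and proper over $X$, and \emph{cohomological descent} holds: $\cA\to R\eps_*\cA_{X_\bullet}$ is a quasi-isomorphism for every abelian sheaf $\cA$ on $X^{\an}$. One sets
\[
\DuBois{X}=R\eps_*\cO_{X_\bullet}
\]
for any hyperresolution, and calls $X$ \emph{Du Bois} if $\cO_X\to\DuBois{X}$ is a quasi-isomorphism.
\end{definition}

\begin{remark}\label{Fields}
By \cite{DB}, the map $\cO_X\to\DuBois{X}$ does not depend on the hyperresolution, up to isomorphism in the derived category. As in \cite[\S 3]{Sch}, the definition extends to any $k$ by the Lefschetz principle. One descends the diagram to a sufficiently large finitely generated subfield $k_0\subset k$ and requires cohomological descent after each embedding $k_0\to\bC$. The formation of $R\eps_*\cO_{X_\bullet}$ commutes with these faithfully flat extensions.
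\end{remark}

Call a commutative square of complexes \emph{acyclic} if its total complex is acyclic. This holds if two parallel arrows are quasi-isomorphisms. Conversely, if one arrow of an acyclic square is a quasi-isomorphism, so is the parallel one. Our two kinds of coefficients share the following properties.

\begin{lemma}\label{Coefficients}
Let $\cF$ be of either kind, and let $W$ be a smooth scheme with a map to $S$.
\begin{itemize}
\item[(i)] If $\sigma:W'\to W$ is the blow-up along any smooth closed subscheme $C$, with exceptional divisor $P$, then the following square is acyclic:
\[
\xymatrix@R=16pt{
\cF_W\ar[r]\ar[d] & \cF_C\ar[d]\\
R\sigma_*\cF_{W'}\ar[r] & R\sigma_*\cF_P.
}
\]
\item[(ii)] If $D=\sum D_i$ is an snc divisor on $W$ with each $D_i$ smooth, then the sequence $0\to\cF_D\to\bigoplus_i\cF_{D_i}\to\bigoplus_{i<j}\cF_{D_i\cap D_j}\to\cdots$ is exact.
\end{itemize}
\end{lemma}

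\begin{proof}
(i) Take $\cF=\cO$. Over a component of $W$ contained in $C$, the top arrow is the identity and the bottom row is zero. Over the other components, the vertical arrows are quasi-isomorphisms by Lemma \ref{OneBlowUp}(i). For $\cF=\cA$, take stalks. Outside $C$ the vertical arrows are quasi-isomorphisms. At points of $C$ the horizontal ones are, by proper base change.

(ii) For $\cA$, the stalk at a point of $D$ is the augmented cochain complex of a simplex, whose vertices are the $D_i$ through the point. For $\cO$, reduce to coordinate hyperplanes as before and split the sequence by monomials. A monomial that is nonzero on $D$ contributes the augmented cochain complex of the simplex whose vertices are the $D_i$ on which it is nonzero.
\end{proof}

\section{A Hyperresolution from a Single Log Resolution}

By Theorem \ref{Hironaka} we may fix a tower
\[
\pi:Y_n\to\dots\to Y_0=Y
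\]
over $(Y,0)$ whose centers $C_j\subset Y_{j-1}$ lie over $X$, and for which $E=\pi^{-1}(X)_{\red}$ is the union of the strict transforms of the exceptional divisors. For $\ell\ge i$, let $E_i^\ell\subset Y_\ell$ be the strict transform of the $i$-th exceptional divisor. Extend this notation one step back by setting
\[
E_i^{i-1}=C_i.
\]
For $I\subset[n]$ and $\ell\ge\max I-1$, put $E_I^\ell=\bigcap_{i\in I}E_i^\ell$. Here $\max\emptyset=0$ and $E_\emptyset^\ell=Y_\ell$. Locally each $E_I^\ell$ is a coordinate subspace of $Y_\ell$, so it is smooth.

The map $Y_\ell\to Y_{\ell-1}$ sends $E_i^\ell$ into $E_i^{\ell-1}$ for all $i\le\ell$. So the maps of the tower restrict to morphisms $E_I^\ell\to E_{I'}^{\ell'}$ whenever $I'\subset I$, $\ell'\le\ell$, and both sides are defined. All maps below are of this form, and hence all diagrams commute. Taking each intersection at its first and at its last stage, we set
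\[
X_I=E_I^{\max I-1},\qquad E_I=E_I^n\qquad(\emptyset\ne I\subset[n]).
\]
This gives a morphism $E_\bullet\to X_\bullet$ of cubical schemes over $X$, whose terms are smooth over $k$ and proper over $X$. We write $\eps$ for every augmentation, and regard sheaves on $X$ as sheaves on $Y$.

\begin{proposition}\label{Square}
For coefficients $\cF$ of either kind on $Y$-schemes, the following square is acyclic:
\[
\xymatrix@R=16pt{
\cF_Y\ar[r]\ar[d] & R\eps_*\cF_{X_\bullet}\ar[d]\\
R\pi_*\cF_{Y_n}\ar[r] & R\eps_*\cF_{E_\bullet}.
}
\]
\end{proposition}

\begin{proof}
We pass from the top row to the bottom row one blow-up at a time. For $0\le j\le n$ and $I\subset[n]$, possibly empty, put
\[
Z_I^j=E_I^{\max(j,\,\max I-1)}=
\begin{cases}
E_I^j & \text{if } I\subset[j],\\
X_I & \text{otherwise.}
\end{cases}
\]
Let $K^j$ be the total complex formed from all the $R\eps_*\cF_{Z_I^j}$, with the index $I$ placed in degree $|I|$. Then $K^0$ and $K^n$ are the total complexes of the top and bottom rows. It suffices to show that the cone of each map $K^{j-1}\to K^j$ is acyclic.

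The differential of this cone never decreases $|I\setminus\{j\}|$, so this number defines a finite filtration. Up to shifts, the associated graded complex is the direct sum, over $J\subset[n]\setminus\{j\}$, of the total complexes obtained by applying $R\eps_*\cF$ to the squares
\[
\xymatrix@R=16pt{
Z^j_{J\cup\{j\}}\ar[r]\ar[d] & Z^j_J\ar[d]\\
Z^{j-1}_{J\cup\{j\}}\ar[r] & Z^{j-1}_J.
}
\]
If $\max J>j$, both vertical maps are identities. Otherwise $J\subset[j-1]$, and the square is
\[
\xymatrix@R=16pt{
E^j_J\cap E^j_j\ar[r]\ar[d] & E^j_J\ar[d]\\
E^{j-1}_J\cap C_j\ar[r] & E^{j-1}_J.
}
\]
By Lemma \ref{OneBlowUp}(ii), this is the blow-up square of a smooth scheme along a smooth center, so Lemma \ref{Coefficients}(i) applies. In both cases the summand is acyclic.
\end{proof}

\begin{theorem}\label{Centers}
The cubical scheme $X_\bullet$ is a hyperresolution of $X$, and the pullback maps
\[
R\eps_*\cO_{X_\bullet}\longrightarrow R\eps_*\cO_{E_\bullet}\longleftarrow R\pi_*\cO_E
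\]
are quasi-isomorphisms compatible with the maps from $\cO_X$.
\end{theorem}

\begin{proof}
By Lemma \ref{Coefficients}(ii), the map $R\pi_*\cF_E\to R\eps_*\cF_{E_\bullet}$ is a quasi-isomorphism for both kinds of coefficients.

The construction of $X_\bullet$ commutes with extension of the ground field, so to check cohomological descent we may assume $k=\bC$ (Remark \ref{Fields}). Let $\cA$ be an abelian sheaf on $X^{\an}$, extended by zero to $Y^{\an}$. Its inverse image on $Y_n^{\an}$ is supported on $E$, so $\cA_{Y_n}=\cA_E$. Thus for $\cF=\cA$ the \emph{bottom} arrow in Proposition \ref{Square} is a quasi-isomorphism. Hence so is the \emph{top} arrow $\cA\to R\eps_*\cA_{X_\bullet}$, and $X_\bullet$ is a hyperresolution.

For $\cF=\cO$, over any $k$, the \emph{left} arrow is a quasi-isomorphism by Lemma \ref{OneBlowUp}(i). Hence so is the \emph{right} arrow. Both maps in the statement are pullbacks along morphisms over $X$, so they are $\cO_X$-linear and compatible with the maps from $\cO_X$.
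\end{proof}

\begin{theorem}[Schwede]\label{Main}
Let $\pi:\tld Y\to Y$ be any log resolution of $X$ in $Y$, and let $E=\pi^{-1}(X)_{\red}$. Then $\DuBois{X}\qis R\pi_*\cO_E$, compatibly with the maps from $\cO_X$. In particular, $X$ is Du Bois if and only if $\cO_X\to R\pi_*\cO_E$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{Independence} we may take $\pi$ to be the tower fixed above. The claim is then Theorem \ref{Centers}, since $\DuBois{X}=R\eps_*\cO_{X_\bullet}$ by definition.
\end{proof}

\section{Applications}

Because the resolution in Theorem \ref{Main} is arbitrary, the theorem includes \cite[4.9]{Sch} and the case of \cite[Question 6.1]{Sch} in which $Y$ is smooth. It also gives \cite[4.3]{Sch} for smooth ambient schemes.

\begin{corollary}
Let $f:Y'\to Y$ be a proper birational morphism of smooth schemes, and let $X'=f^{-1}(X)_{\red}$. Then $\DuBois{X}\qis Rf_*\DuBois{X'}$. In particular, $\DuBois{X}\qis Rf_*\cO_{X'}$ if $X'$ is Du Bois.
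\end{corollary}

\begin{proof}
A log resolution of $X'$ in $Y'$ is also one of $X$ in $Y$. Apply Theorem \ref{Main} to both.
\end{proof}

Two examples show what the hyperresolution looks like.

\begin{example}
Let $X\subset\bA^N$ be the cone over a smooth variety $V\subsetneq\bP^{N-1}$. Blow up the vertex, and then the strict transform $\tld X$ of $X$. Then $X_{\{1\}}$ is the vertex, $X_{\{2\}}=\tld X$, and $X_{\{1,2\}}=V$. This is the usual hyperresolution of a cone.
\end{example}

\begin{example}\label{Cusp}
For the cusp $y^2=x^3$, blow up three points in the usual way, and then the strict transform $\tld X$. Here $X_{\{4\}}=\tld X$. The scheme $X_I$ is a point for $I=\{3,4\}$ and for every nonempty $I\subset[3]$, and the other $X_I$ are empty. The eight points cancel in pairs $(J,J\cup\{3\})$ with $\emptyset\ne J\subset[2]$ and $(\{3\},\{3,4\})$, so $\DuBois{X}$ is the direct image of $\cO_{\tld X}$. Note that $E_{\{1,2\}}$ is empty while $X_{\{1,2\}}$ is not. This is why the proof of Proposition \ref{Square} compares the terms two at a time.
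\end{example}

\section{Further Questions}

Smoothness of $Y$ is what makes the schemes $X_I$ available, and the variant \cite[4.3]{Sch} suggests looking beyond it.

\begin{question}
If $Y$ has only rational singularities, can a hyperresolution of $X$ still be read off from a suitable log resolution of $(Y,X)$?
\end{question}

The hyperresolutions of \cite{GNPP} can be chosen with $\dim X_I\le\dim X-|I|+1$, a bound that is useful for vanishing theorems. It fails in Example \ref{Cusp}.

\begin{question}
Can one always discard components of the $X_I$, for a suitable tower, so as to leave a hyperresolution satisfying this bound?
\end{question}

\end{document}
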